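\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[Sharp stability threshold for horizontal dissipation]
{The Sharp Stability Threshold for the 2D Navier--Stokes Equations with Horizontal Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the horizontal dissipation $\Lambda_1^{2s}$, $\frac12<s\le1$, stabilizes the rest state of an incompressible fluid in the plane. For velocities in $H^k$, $k\ge2$, with vorticity in $L^p$, $1\le p\le2$, stability holds if and only if $s\le\frac{2p-1}{3p-2}$. In this range solutions of any size stay bounded when $s<1$, and beyond it the generic solution is unbounded. In particular the threshold in $H^k$ is $s=\frac34$, while ordinary horizontal viscosity is stabilizing if the vorticity is small in $L^1$. This smallness cannot be dropped: for a class of smooth dipoles the vorticity gradient grows like a power of time. We also extend the decay theorem of Shen, Wu and Zhu to the optimal range of the negative horizontal index, and to large data with integrable vorticity.
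\end{abstract}

\maketitle

\section{Introduction}

When the length scales of a flow are very different in two directions, friction may be effective in only one of them. A basic model of this situation is
\begin{equation}\label{NS}
\begin{cases}
\partial_tu+\nu\Lambda_1^{2s}u+u\cdot\nabla u=-\nabla P,\qquad (t,x)\in\R^+\times\R^2,\\
\nabla\cdot u=0,\qquad u|_{t=0}=u_0,
\end{cases}
\end{equation}
where $\Lambda_1^{2s}$ has symbol $|\xi_1|^{2s}$. If $u$ solves \eqref{NS}, then for each $L>0$
\begin{equation}\label{scale}
\nu^{-1}L^{1-2s}u(\nu^{-1}L^{-2s}t,\,x/L)
\end{equation}
solves it with viscosity one. We take $\nu=1$ unless stated otherwise. The vorticity $\omega=\partial_1u_2-\partial_2u_1$ obeys
\begin{equation}\label{vort}
\partial_t\omega+u\cdot\nabla\omega+\Lambda_1^{2s}\omega=0 .
\end{equation}

With no dissipation, $\nabla\omega$ can grow without bound \cite{KS,CJ,CZ}. With the full Laplacian, solutions decay \cite{Sch}. The question is which behavior \eqref{NS} inherits. For $s=1$, uniform bounds are known when the dissipative variable is periodic \cite{DWXZ,CG}. On $\R^2$, Paicu and Zhu \cite{PZ} recently proved $H^2$ and $H^3$ stability for $s=1$, for vorticities that are odd in the dissipative variable and small in a weighted space.

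In the fractional case, Wang, Wu and Zhu \cite{WWZ} proved stability in $H^k$, $k\ge3$, for $0\le s\le\frac34$. They reached $\frac34<s<1$ with negative-order norms and, for $s\ge\frac{11}{12}$, spatial weights. Shen, Wu and Zhu \cite{SWZ} dispensed with the weights. They obtained stability and decay when
\begin{equation}\label{Ynorm}
\|u_0\|_{\cY^k}:=\|u_0\|_{H^k}+\|\Lambda_1^{-\sigma_1}u_0\|_{L^2}
+\|\Lambda_1^{-\sigma_1-1}\Lambda^\sigma u_{2,0}\|_{L^2}
\end{equation}
is small, $\frac34<s<2\sigma_1$, $\sigma_1<\sigma<\frac12$, and $k$ exceeds a bound that is always larger than $15$.

These results on $\R^2$ concern small data, and they do not say whether any extra hypothesis is needed for $s>\frac34$. We show that one is needed, and we find the optimal one in terms of the integrability of $\omega$. There are two mechanisms.

\begin{enumerate}
\item[$\bullet$] \textit{Dissipation of the $L^p$ norm of the vorticity.}
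For $s<1$, the growth rate of every $H^k$ norm is bounded by a single scale-invariant quantity. This quantity is controlled by the dissipation rates of $\|u\|_{L^2}$ and $\|\omega\|_{L^p}$, which are integrable in time for data of any size. For $s=1$ the argument fails by a logarithm. We repair it with a Hardy-type inequality for the local energy.

\item[$\bullet$] \textit{Burgers dynamics on a symmetry axis.}
A flow of amplitude $A$, length $L\gg1$ and unit thickness has $H^k$ norm of order $AL^{1/2}$ and Reynolds number $AL^{2s-1}$. For $s>\frac34$ the first can be small while the second is large. If $\omega$ is odd in $x_2$, the velocity of such a flow on the axis $x_2=0$ nearly solves the Burgers equation. A rarefaction wave then compresses the fluid in the undamped direction.
\end{enumerate}

From now on $\frac12<s\le1$ and $k\ge2$ is an integer. Each divergence-free $u_0\in H^k$ has a unique solution $u\in C([0,\infty);H^k)$; see Remark~\ref{cauchy}. For $1\le p\le2$, let $\cX^{k,p}$ be the Banach space of divergence-free fields with norm $\|u\|_{H^k}+\|\omega\|_{L^p}$. For $p=2$ there is no condition beyond $H^k$. Put
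\[
s_p=\frac{2p-1}{3p-2},\qquad\text{so that}\quad s_2=\tfrac34,\quad s_1=1 .
\]

\begin{theorem}\label{T1}
Let $1\le p\le2$.
\begin{enumerate}
\item[(i)] If $s\le s_p$ and $s<1$, then for every $u_0\in\cX^{k,p}$,
\begin{equation}\label{main}
\sup_{t\ge0}\|u(t)\|_{H^k}^2+\int_0^\infty\|\Lambda_1^su\|_{H^k}^2\dd t
\le C\|u_0\|_{H^k}^2\exp\big(CR^{\frac{2s}{2s-1}}\big),
\end{equation}
where $R=\|u_0\|_{H^1}+\|\omega_0\|_{L^p}$ and $C=C(s,k)$.
\item[(ii)] If $s=p=1$, there is $\epsilon_k>0$ such that \eqref{main} holds for every $u_0\in\cX^{k,1}$ with $\|\omega_0\|_{L^1}\le\epsilon_k$. For these data $\|u(t)\|_{L^\infty}\le C\|\omega_0\|_{L^1}t^{-1/2}$.
\item[(iii)] If $s>s_p$, the data for which $\limsup_{t\to\infty}\|u(t)\|_{H^k}=\infty$ form a dense $G_\delta$ subset of $\cX^{k,p}$.
\end{enumerate}
Hence $u=0$ is Lyapunov stable in $\cX^{k,p}$ if and only if $s\le s_p$.
\end{theorem}

The second theorem concerns the space $\cY^k$ of divergence-free fields with finite norm \eqref{Ynorm}. We write $m(D)=1+\Lambda^{\sigma-1}$.

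\begin{theorem}\label{T2}
Let $\frac34<s\le1$ and $0<\sigma_1\le\sigma<\frac12$.
\begin{enumerate}
\item[(i)] Assume that
\begin{equation}\label{param}
\big(1-\tfrac1k\big)\sigma_1+\sigma\ge2s-1,
\end{equation}
which forces $s<1$. There is $\epsilon>0$ with the following property. Let $u_0\in\cY^k$, and suppose either that $\|u_0\|_{\cY^k}\le\epsilon$ or that $\omega_0\in L^1$. Then the left side of \eqref{main} is at most $C_0\|u_0\|_{\cY^k}^2$, and for $-\sigma_1\le a\le1$,
\begin{multline}\label{decay}
\sup_{t\ge0}(1+t)^{\frac{a+\sigma_1}s}\|\Lambda_1^am(D)u\|_{L^2}^2\\
+\int_0^\infty(1+t)^{\frac{a+\sigma_1}s}\|\Lambda_1^{a+s}m(D)u\|_{L^2}^2\dd t
\le C_0\|u_0\|_{\cY^k}^2 .
\end{multline}
The constant $C_0$ depends on $s,k,\sigma_1,\sigma$ and, in the second case, on $\|u_0\|_{\cX^{k,1}}$.
\item[(ii)] If $(1-\frac1{2k})\sigma_1<2s-\frac32$, the data for which $\limsup_{t\to\infty}\|u(t)\|_{H^k}=\infty$ form a dense $G_\delta$ subset of $\cY^k$.
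\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{T2}(i) contains \cite[Theorem 1.1]{SWZ}. The hypotheses there imply $\sigma_1/k<1-2\sigma_1$, so the left side of \eqref{param} exceeds $4\sigma_1-1>2s-1$. Since $|\hat u_2|=|\xi_1||\hat u|/|\xi|$, the five further bounds of that theorem are the cases $a=-\sigma_1,0,1$ of \eqref{decay}.

The condition $\sigma_1>\frac s2$ is replaced by a sharp one: stability in $\cY^k$ holds for some $k$ and $\sigma$ if and only if $\sigma_1>2s-\frac32$. For fixed $k$ and $\sigma$ a gap remains between (i) and (ii). We also do not treat large data for $s\le\frac12$.
\end{remark}

For $s=1$ the growth can be exhibited explicitly. Let $\varphi$ be the standard Gaussian density, let $Q(z)=\int_z^\infty\varphi$, and set
\[
H_M=\frac{\varphi}{Q+(e^{M/2}-1)^{-1}},\qquad I(M)=\frac12\int_\R H_M^2\,\varphi\dd z .
\]

\begin{theorem}\label{T3}
Let $s=1$. There is $M_0$ such that $I(M)>\frac12$ for $M>M_0$. Let $\omega_0\in C_c^\infty(\R^2)$ be odd in $x_2$ and nonnegative for $x_2>0$, with $\partial_2\omega_0(0)>0$ and $M=\int_{x_2>0}\omega_0\dd x>M_0$. Then for $1<r\le\infty$,
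\[
\liminf_{t\to\infty}\frac{\log\|\partial_2\omega(t)\|_{L^r}}{\log t}\ge\Big(I(M)-\frac12\Big)\Big(1-\frac1r\Big)>0 .
\]
\end{theorem}

\begin{remark}
The smallness in Theorem~\ref{T1}(ii) is therefore necessary. Moreover, $L^{-1}\omega_0(x_1/L,x_2)$ has the same $M$, and its velocity is $O(L^{-1/2})$ in each $H^k$ because $|\hat u|\le|\hat\omega|/|\xi_2|$. So for $s=1$, data that are arbitrarily small in $H^k$ can make $\|u(t)\|_{H^2}$ grow like a power of $t$. These vorticities are odd in the inviscid variable, whereas those of \cite{PZ} are odd in the viscous one.
\end{remark}

\paragraph{\textbf{Notations.}}
We write $\|\cdot\|_r$ for the $L^r$ norm on $\R^2$ or $\R$, and $\|\cdot\|=\|\cdot\|_2$. Also $\Lambda=(-\Delta)^{1/2}$, $\nabla^\perp=(-\partial_2,\partial_1)$, $\Gamma_t=e^{t\partial_1^2}$ and $H^\infty=\bigcap_nH^n$. The $\Delta_j$, $j\in\mathbb Z$, are the homogeneous Littlewood--Paley blocks in $x_1$ only. We set
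\[
\delta_hv(x)=v(x_1+h,x_2)-v(x),\qquad
[v]_{a,r}^2=\int_0^\infty\|\delta_hv\|_r^2\,\frac{\mathrm dh}{h^{1+2a}}\quad(0<a<1),
\]
so that $[v]_{a,2}=c_a\|\Lambda_1^av\|$. Finally $\kappa=\frac{2-2s}{2s-1}$, so that $\kappa+2=\frac{2s}{2s-1}$, and
\[
\cA(u)=[u]_{1-s,\infty}^2+\|u\|_\infty^{\kappa+2}\quad(s<1),\qquad \cA(u)=\|u\|_\infty^2\quad(s=1).
\]

Section 2 contains the inequalities that do not involve time. The stability statements are proved in Section 3 and the growth statements in Section 4.

\section{Preliminaries}

We use three standard facts; see \cite{BCD,MB}. The first is the Gagliardo--Nirenberg inequality on $\R$ or $\R^2$,
\begin{equation}\label{GN}
\|\nabla^jv\|_{2k/j}\lesssim\|v\|_\infty^{1-j/k}\|\nabla^kv\|^{j/k},\qquad0\le j\le k .
\end{equation}
The second is the product law on $\R$,
\begin{equation}\label{prod}
\|\Lambda^{a_1+a_2-\frac12}(fg)\|\lesssim\|\Lambda^{a_1}f\|\,\|\Lambda^{a_2}g\|,
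\qquad a_1,a_2<\tfrac12,\quad a_1+a_2>0 .
\end{equation}
The third is the description of Besov norms by differences, whose proof is unaffected by the extra variable $x_2$: for $v\in L^2\cap L^r$,
\begin{equation}\label{besov}
[v]_{a,r}^2\approx\sum_j2^{2ja}\|\Delta_jv\|_r^2,\qquad0<a<1,\quad1\le r\le\infty .
\end{equation}
We also use the Coifman--Meyer theorem \cite{CM}: a bilinear Fourier multiplier on $\R$ whose symbol is homogeneous of degree zero and smooth on $\R^2\setminus\{0\}$ is bounded from $L^\infty\times L^2$ and from $L^2\times L^\infty$ to $L^2$.

In this section $u\in H^\infty(\R^2)$ is divergence-free.

\begin{lemma}\label{tri}
For $s<1$ and $l=1,2$,
\[
|\langle\partial_l^k(u\cdot\nabla u),\partial_l^ku\rangle|
\lesssim[u]_{1-s,\infty}\|\nabla^ku\|\,\|\Lambda_1^s\nabla^ku\|+\|u\|_\infty\|\Lambda_1^{1/2}\nabla^ku\|^2 .
\]
\end{lemma}

\begin{proof}
We have $\int_0^\infty2i\sin(h\xi_1)|e^{ih\xi_1}-1|^2h^{-2}\dd h=(4\log2)\,i\xi_1$, and $2i\sin(h\xi_1)$ is the symbol of a difference of two translations. Plancherel's theorem and H\"older's inequality give
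\begin{equation}\label{diff}
|\langle\partial_1g,F\rangle|\le\int_0^\infty\|\delta_hg\|_r\|\delta_hF\|_{r'}\frac{\mathrm dh}{h^2},\qquad1\le r\le\infty .
\end{equation}

The quantity to be bounded is a linear combination of the integrals
\[
\int\partial_l^nu_j\;\partial_j\partial_l^{k-n}u_i\;\partial_l^ku_i\dd x,\qquad1\le n\le k .
\]
If $j=1$, the second factor is an $x_1$-derivative. If $j=2$, the first factor is one, because $\partial_2u_2=-\partial_1u_1$. So each integral has the form $\pm\langle\partial_1g,fw\rangle$, where $g,f,w$ are derivatives of components of $u$ of orders $\theta k$, $(1-\theta)k$, $k$, with $0\le\theta<1$.

Put $\alpha=\|\delta_hu\|_\infty$, $\beta=\|\delta_h\nabla^ku\|$, $U=\|u\|_\infty$ and $W=\|\nabla^ku\|$. Apply \eqref{GN} to $\delta_hu$ and to $u$. With $r=2/\theta$ we get
\[
\|\delta_hg\|_r\lesssim\alpha^{1-\theta}\beta^\theta,\qquad
\|\delta_h(fw)\|_{r'}\lesssim\alpha^\theta\beta^{1-\theta}W+U^\theta W^{1-\theta}\beta .
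\]
The product of the two bounds is $\alpha\beta W+(\alpha W)^{1-\theta}(U\beta)^\theta\beta\le2W\alpha\beta+U\beta^2$. Insert this in \eqref{diff} and use the Cauchy--Schwarz inequality in $h$.
\end{proof}

For $s=1$ we need a version that holds on each vertical line.

\begin{lemma}\label{split}
Let $w=\partial_2^ku$ and $b(x_1)=\sup_{x_2}|u(x_1,x_2)|$. Then
$\partial_2^k(u\cdot\nabla u)=u\cdot\nabla w+\partial_1A+B$, where for every $x_1$
\[
\|A\|_{L^2_{x_2}}\lesssim b\,\|w\|_{L^2_{x_2}},\qquad\|B\|_{L^2_{x_2}}\lesssim b\,\|\partial_1w\|_{L^2_{x_2}} .
\]
The pressure $P=(-\Delta)^{-1}\partial_i\partial_j(u_iu_j)$ satisfies $\|\partial_2^kP\|\lesssim\|bw\|$. Moreover,
\begin{equation}\label{hor}
|\langle\partial_1^k(u\cdot\nabla u),\partial_1^ku\rangle|\lesssim\|u\|_\infty\|\partial_1^ku\|\big(\|\partial_1^{k+1}u\|+\|\partial_1w\|\big).
\end{equation}
\end{lemma}

\begin{proof}
As above, $\partial_2^k(u\cdot\nabla u)-u\cdot\nabla w$ is a combination of terms $\partial_2^nf\,\partial_2^{k-n}\partial_1g$, where $f,g$ are components of $u$. Let $\chi(\eta,\zeta)$ be even, smooth off the origin and homogeneous of degree zero, with $\chi=1$ for $|\eta|\le|\zeta|$ and $\chi=0$ for $|\eta|\ge2|\zeta|$. Let $\Pi$ and $\Pi'$ be the bilinear multipliers in $x_2$ with symbols $(i\eta)^n(i\zeta)^{k-n}\chi$ and $(i\eta)^n(i\zeta)^{k-n}(1-\chi)$. The Coifman--Meyer theorem applies to $(\eta/\zeta)^n\chi$ and $(\zeta/\eta)^{k-n}(1-\chi)$. So, with norms in $x_2$,
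\[
\|\Pi(f,g)\|\lesssim\|f\|_\infty\|\partial_2^kg\|,\qquad\|\Pi'(f,g)\|\lesssim\|\partial_2^kf\|\,\|g\|_\infty .
\]
The decomposition now follows from
\[
\partial_2^nf\,\partial_2^{k-n}\partial_1g=\partial_1\Pi'(f,g)+\Pi(f,\partial_1g)-\Pi'(\partial_1f,g).
\]

By \eqref{GN} on lines, $\|\partial_l^k(u\otimes u)\|_{L^2_{x_l}}\lesssim\|u\|_{L^\infty_{x_l}}\|\partial_l^ku\|_{L^2_{x_l}}$. For $l=2$ this gives the pressure bound. For $l=1$ it gives \eqref{hor}, because the left side there equals $|\langle\partial_1^k(u\otimes u),\nabla\partial_1^ku\rangle|$.
\end{proof}

The exponent $s_p$ comes from part (b) of the next lemma.

\begin{lemma}\label{emb}
\textup{(a)} $\cA(u)\lesssim(1+\|u\|_{H^1})^\kappa\big(\|u\|_{H^1}^2+\|\Lambda_1^su\|_{H^1}^2\big)$.

\textup{(b)} Let $s<1$. Put $r=2$ if $s\le\frac34$, and $r=\frac{2s-1}{3s-2}\in(1,2)$ otherwise. Then
\[
\cA(u)\lesssim(1+\|u\|+\|\omega\|_r)^\kappa\big(\|\Lambda_1^su\|^2+[\omega]_{s,r}^2\big).
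\]
\end{lemma}

\begin{proof}
Let $1<r\le2$, $n=3-\frac2r$ and $v=\Delta_ju$. Since $(n-1)r'=2$,
\[
\sup_{x_2}\int|v|^n\dd x_1\le n\int|v|^{n-1}|\partial_2v|\dd x\le n\|v\|^{n-1}\|\partial_2v\|_r .
\]
Bernstein's inequality in $x_1$ and the Calder\'on--Zygmund bound $\|\nabla v\|_r\lesssim\|\Delta_j\omega\|_r$ yield
\begin{equation}\label{block}
\|\Delta_ju\|_\infty\lesssim2^{j/n}\|\Delta_ju\|^{1-1/n}\|\Delta_j\omega\|_r^{1/n}.
\end{equation}
Taking $r=2$ and using $\|\Delta_ju\|\lesssim2^{-j}\|\Delta_j\omega\|$, we find
\begin{equation}\label{block2}
\|\Delta_ju\|_\infty\lesssim\min\{2^{j/2},1\}\,\|\Delta_ju\|_{H^1}.
\end{equation}

Now let $r$ be as in (b). If $s>\frac34$, then $\frac1n=2s-1$. If $s\le\frac34$, then $\min\{2^{j/2},1\}\le2^{j(2s-1)}$. In both cases
\begin{equation}\label{block3}
\|\Delta_ju\|_\infty\lesssim2^{j(2s-1)}\big(\|\Delta_ju\|+\|\Delta_j\omega\|_r\big).
\end{equation}
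Put $N=\|u\|+\|\omega\|_r$ and $D=\|\Lambda_1^su\|+[\omega]_{s,r}$. By \eqref{besov} we have $[u]_{1-s,\infty}\lesssim D$ and
\[
\|u\|_\infty\lesssim\sum_j\min\{2^{j(2s-1)}N,\,2^{-j(1-s)}D\}\lesssim N^{\frac{1-s}s}D^{\frac{2s-1}s}.
\]
This proves (b).

For (a), the blocks with $j<0$ sum to $O(\|u\|_{H^1})$ by \eqref{block2}. For $j\ge0$, \eqref{block2} implies \eqref{block3} with $r=2$, so we argue as in (b) if $s<1$. If $s=1$ we sum \eqref{block2} directly.
\end{proof}

\begin{lemma}\label{press}
If $u_2(\cdot,0)=0$, then $q=P(\cdot,0)$ satisfies
\[
\|q\|_{H^{-2}(\R)}\lesssim\|u\|^2,\qquad\|q\|_{L^2(\R)}\lesssim\|u\|^{1/2}\|\partial_1u\|^{3/2}.
\]
\end{lemma}

\begin{proof}
We have $-\Delta(P+u_2^2)=\partial_1^2(u_1^2-u_2^2)+2\partial_1\partial_2(u_1u_2)$. After the Fourier transform $\mathcal F_1$ in $x_1$, the Green function is $e^{-|\xi_1||x_2|}/(2|\xi_1|)$. Since $u_2$ vanishes on the axis,
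\[
|\hat q(\xi_1)|\lesssim|\xi_1|\int|\mathcal F_1(u\otimes u)(\xi_1,x_2)|\dd x_2 .
\]
The right side is $O(|\xi_1|\,\|u\|^2)$, which gives the first bound. By Minkowski's inequality,
\[
\|q\|\lesssim\int\|\partial_1(u\otimes u)\|_{L^2_{x_1}}\dd x_2\lesssim\int\|u\|_{L^2_{x_1}}^{1/2}\|\partial_1u\|_{L^2_{x_1}}^{3/2}\dd x_2,
\]
and H\"older's inequality gives the second.
\end{proof}

\section{Energy Estimates and the Proof of Stability}

\subsection{The energy framework}
Our main functional is
\[
E(T)=\sup_{t\le T}\|u\|_{H^k}^2+\int_0^T\|\Lambda_1^su\|_{H^k}^2\dd t .
\]
For $s=1$ we also use
\[
V(T)=\sup_{t\le T}\|\partial_2^ku\|^2+\int_0^T\|\partial_1\partial_2^ku\|^2\dd t,\qquad
F(T)=\int_0^T\sup_{x_1}\|\partial_2^ku\|_{L^2_{x_2}}^2\frac{\mathrm dt}{\sqrt t}.
\]
For Theorem~\ref{T2}, $E_a(T)$ denotes the left side of \eqref{decay} with time restricted to $[0,T]$. These time weights and the low-frequency norm are those of \cite{SWZ}. The extra horizontal derivative carried by $u_2$ was already exploited in \cite{WWZ}.

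The lemmas of this section concern solutions with $H^\infty$ data, which exist locally by the classical theory \cite{MB}. They satisfy
\begin{equation}\label{basic}
\ddt\|u\|^2+2\|\Lambda_1^su\|^2=0,\qquad\ddt\|\omega\|^2+2\|\Lambda_1^s\omega\|^2=0 .
\end{equation}

\subsection{A priori estimates}

\begin{lemma}\label{gron}
$E(T)\le C\|u_0\|_{H^k}^2\exp\big(C\int_0^T\cA(u)\dd t\big)$.
\end{lemma}

\begin{proof}
For $s<1$ use Lemma~\ref{tri} and $\|\Lambda_1^{1/2}v\|^2\le\|v\|^{2-1/s}\|\Lambda_1^sv\|^{1/s}$. For $s=1$ use Lemma~\ref{split}. In both cases Young's inequality gives
\[
\ddt\sum_l\|\partial_l^ku\|^2+\sum_l\|\Lambda_1^s\partial_l^ku\|^2\le C\cA(u)\sum_l\|\partial_l^ku\|^2 .
\]
Conclude by Gronwall's lemma and \eqref{basic}.
\end{proof}

\begin{remark}\label{cauchy}
By Lemma~\ref{emb}(a) and \eqref{basic}, $\int_0^T\cA(u)\dd t$ is bounded in terms of $T$ and $\|u_0\|_{H^1}$. So $H^\infty$ solutions are global. Cauchy--Schwarz in frequency gives $\|\nabla u\|_\infty\lesssim\|u\|_{H^2}+\|\Lambda_1^su\|_{H^2}$, so $E(T)$ controls $\int_0^T\|\nabla u\|_\infty\dd t$.

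Given $u_0\in H^k$, the $L^2$ estimate for differences then shows that the solutions with mollified data converge in $C([0,T];L^2)$. It also shows that the limit is the only solution in $L^\infty(0,T;H^2)$. Continuity in $H^k$ follows from Friedrichs' commutator lemma, as usual for Lipschitz velocities. Mollification increases none of the norms in our hypotheses. By Fatou's lemma, it suffices to prove the upper bounds of Theorems~\ref{T1} and~\ref{T2} for mollified data.
\end{remark}

The monotonicity in the next lemma is well known \cite{CC}. We keep the dissipation term.

\begin{lemma}\label{Lr}
For $1\le r\le2$, $\|\omega(t)\|_r\le\|\omega_0\|_r$. If $r>1$ and $s<1$, then also
\[
\int_0^\infty[\omega]_{s,r}^2\dd t\le C(s,r)\|\omega_0\|_r^2 .
\]
\end{lemma}

\begin{proof}
Test \eqref{vort} with $\Phi_\epsilon'(\omega)$, where $\Phi_\epsilon(z)=(z^2+\epsilon^2)^{r/2}-\epsilon^r$ is convex and at most $|z|^r$. The dissipative term is nonnegative. For $s<1$ it equals $c\int_0^\infty\langle\delta_h\omega,\delta_h\Phi_\epsilon'(\omega)\rangle h^{-1-2s}\dd h$. Let $\epsilon\to0$ and use
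\[
(y-z)(|y|^{r-2}y-|z|^{r-2}z)\ge(r-1)(y-z)^2(|y|+|z|)^{r-2}.
\]
Fatou's lemma gives the first claim. With $\Omega_h=|\omega|+|\omega+\delta_h\omega|$, it also gives
\[
\int_0^\infty\!\!\int_0^\infty\!\!\int|\delta_h\omega|^2\,\Omega_h^{r-2}\dd x\,\frac{\mathrm dh}{h^{1+2s}}\dd t\lesssim\|\omega_0\|_r^r .
\]
By H\"older's inequality, $\|\delta_h\omega\|_r^2\le\|\Omega_h\|_r^{2-r}\int|\delta_h\omega|^2\Omega_h^{r-2}\dd x$. Since $\|\Omega_h\|_r\le2\|\omega_0\|_r$, the second claim follows.
\end{proof}

The next two lemmas treat $s=1$. The first is a scale-invariant bound of the kind known for the full Laplacian \cite{GMO}. Here the missing vertical smoothing is supplied by the Biot--Savart kernel.

\begin{lemma}\label{kato}
Let $s=1$ and $\nabla\omega_0\in L^1$, and let $\epsilon=\|\omega_0\|_1$ be small. Then $b=\sup_{x_2}|u|$ satisfies
\[
\|b(t)\|_\infty\lesssim\epsilon t^{-1/2},\qquad\|b(t)\|_{L^2(\R)}\lesssim\epsilon t^{-1/4}.
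\]
\end{lemma}

\begin{proof}
Put $z=|x_2|-ix_1$ and $G=1/(\pi z)=(|x_2|+ix_1)/(\pi|x|^2)$. By the Biot--Savart law,
\[
|u_1|\le\tfrac12(\operatorname{Re}G)*|\omega|,\qquad u_2=\tfrac12(\operatorname{Im}G)*\omega .
\]
For $t>0$, the function $\Gamma_tG=\frac1\pi\int_0^\infty e^{-t\xi^2-\xi z}\dd\xi$ is Lipschitz on $\R^2$. Estimate this integral and its gradient directly, and also after one and two integrations by parts respectively. This gives
\[
|\Gamma_tG|\lesssim\Theta_t(x_1),\qquad|\nabla\Gamma_tG|\lesssim\Theta_t(x_1)^2,\qquad\Theta_t(x_1):=(\sqrt t+|x_1|)^{-1}.
\]
The one-dimensional heat kernel obeys the same two bounds.

Kato's inequality gives $\partial_t|\omega|-\partial_1^2|\omega|\le-\nabla\cdot(u|\omega|)$. Hence, in distributions,
\[
|\omega(t)|\le\Gamma_{t/2}|\omega(t/2)|-\int_{t/2}^t\Gamma_{t-\tau}\nabla\cdot(u|\omega|)\dd\tau .
\]
We use this twice: we convolve it with $\operatorname{Re}G\ge0$, and we integrate it in $x_2$. We also convolve Duhamel's formula for $\omega$ with $\operatorname{Im}G$. With $\rho=\int|\omega|\dd x_2$ and convolutions in $x_1$, the result is
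\[
(b+\rho)(t)\lesssim\Theta_t*\rho(t/2)+\int_{t/2}^t\|u(\tau)\|_\infty\,\Theta_{t-\tau}^2*\rho(\tau)\dd\tau .
\]
By Lemma~\ref{Lr}, $\|\rho\|_1\le\epsilon$. So for $r\in\{2,\infty\}$,
\begin{equation}\label{duh}
\|(b+\rho)(t)\|_r\lesssim\epsilon t^{-\frac12+\frac1{2r}}+\int_{t/2}^t\|u\|_\infty\|\rho\|_r\frac{\mathrm d\tau}{\sqrt{t-\tau}} .
\end{equation}

The quantity $Z(T)=\sup_{t\le T}\sqrt t\,\|b+\rho\|_\infty$ is finite, because
\[
\|\rho(t)\|_\infty\le\|\nabla\omega(t)\|_1\le\|\nabla\omega_0\|_1\exp\int_0^t\|\nabla u\|_\infty\dd\tau .
\]
The quantity $Z_0(T)=\sup_{t\le T}\sqrt t\,\|u\|_\infty\le Z(T)$ is continuous and vanishes at $T=0$. By \eqref{duh}, $Z\le C\epsilon+CZ_0Z$. A continuity argument gives $Z\le2C\epsilon$ for all $T$. Then $\|\rho\|_2\lesssim\epsilon t^{-1/4}$ by interpolation, and \eqref{duh} with $r=2$ finishes the proof.
\end{proof}

Inserting $\|u\|_\infty^2\lesssim\epsilon^2/t$ in Lemma~\ref{gron} would still allow slow algebraic growth. The $L^2$ bound on $b$ excludes it.

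\begin{lemma}\label{hardy}
Under the hypotheses of Lemma~\ref{kato}, with $\epsilon$ small depending on $k$, we have $V(T)\lesssim\|\partial_2^ku_0\|^2$ for all $T$.
\end{lemma}

\begin{proof}
Let $w=\partial_2^ku$, $e=\int|w|^2\dd x_2$ and $d=\int|\partial_1w|^2\dd x_2$. Lemma~\ref{split} gives
\begin{equation}\label{local}
\partial_te-\partial_1^2e+2d=\partial_1J+S,
\end{equation}
where
\[
J=-\int\big(u_1|w|^2+2A\cdot w+2w_1\partial_2^kP\big)\dd x_2,\qquad S=2\int(A\cdot\partial_1w-B\cdot w)\dd x_2 .
\]
By Lemmas~\ref{split} and~\ref{kato},
\begin{align*}
\|J\|_2&\lesssim\|b\|_2\|e\|_\infty\lesssim\epsilon t^{-1/4}\|e\|_\infty,\\
\|S\|_1&\lesssim\|b\|_2\|e\|_\infty^{1/2}\|d\|_1^{1/2}\lesssim\epsilon\big(t^{-1/2}\|e\|_\infty+\|d\|_1\big).
\end{align*}
Integrating \eqref{local} in $x_1$ and $t$, we obtain
\begin{equation}\label{VF}
V(T)\lesssim\|\partial_2^ku_0\|^2+\epsilon\big(F(T)+V(T)\big).
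\end{equation}

It remains to show that $F\lesssim V$. Cauchy--Schwarz gives $e(x)\le2e(y)+2|x-y|\,\|d\|_1$. Averaging in $y$ against the heat kernel at time $16t$, we get
\begin{equation}\label{poin}
\|e(t)\|_\infty\le2\|\Gamma_{16t}e(t)\|_\infty+C\sqrt t\,\|d(t)\|_1 .
\end{equation}
For $T/16<t\le T$ we use $\|\Gamma_{16t}e(t)\|_\infty\lesssim t^{-1/2}V(T)$. For $t\le T/16$ we compare with a later time. By \eqref{local},
\[
\Gamma_{16t}e(t)=\Gamma_te(16t)-\int_t^{16t}\Gamma_{17t-\tau}(\partial_1J+S-2d)\dd\tau .
\]
Since $\|\partial_1\Gamma_t\|_{L^2\to L^\infty}\lesssim t^{-3/4}$ and $\|\Gamma_t\|_{L^1\to L^\infty}\lesssim t^{-1/2}$, it follows that
\[
\|\Gamma_{16t}e(t)\|_\infty\le\|e(16t)\|_\infty+\frac C{\sqrt t}\int_t^{16t}\big(\epsilon\tau^{-1/2}\|e\|_\infty+\|d\|_1\big)\dd\tau .
\]
Now integrate \eqref{poin} against $t^{-1/2}\dd t$ over $(0,T)$. Because
\[
\int_0^{T/16}\|e(16t)\|_\infty t^{-1/2}\dd t=\tfrac14F(T),
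\]
Fubini's theorem gives $F\le\frac12F+C\epsilon F+CV$. As $F(T)$ is finite, $F\lesssim V$, and \eqref{VF} concludes the proof.
\end{proof}

For the last two lemmas assume the conditions of Theorem~\ref{T2}(i) on the parameters. Put $m(\xi)=1+|\xi|^{\sigma-1}$ and
\[
\gamma=2s-1-\sigma,\qquad\cN(u)=\big\|(1+|\xi_1|^{-\gamma})\,m\,\hat\omega\big\|,\qquad
\cB=(1+\cN(u))^\kappa\,\cN(\Lambda_1^su)^2 .
\]
Then $0<2s-\frac32<\gamma\le(1-\frac1k)\sigma_1$.

\begin{lemma}\label{low}
We have $\cA(u)\lesssim\cB$. If $u_0\in\cY^k$ and $-\sigma_1\le a\le1$, then
\[
E_a(T)\le C\|u_0\|_{\cY^k}^2\exp\Big(C\int_0^T\cB\dd t\Big).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: reduction to one dimension.} Define functions of $\xi_1$ by
\[
f=\|m\hat u\|_{L^2_{\xi_2}},\qquad g=\|m\hat\omega\|_{L^2_{\xi_2}},\qquad\tilde g=(1+|\xi_1|^{\sigma-\frac12})g .
\]
Note that $m|\xi|=|\xi|+|\xi|^\sigma$ and $(|\xi_2|+|\xi_2|^\sigma)^{-1}\in L^2(\R)$. Therefore
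\begin{equation}\label{fg}
\big\||\xi|^{-1}\hat u\big\|_{L^1_{\xi_2}}\lesssim f,\qquad
\|\hat u\|_{L^1_{\xi_2}}+\big\||\xi|^{1-\sigma}\hat u\big\|_{L^2_{\xi_2}}\lesssim g .
\end{equation}
Write $u=\nabla^\perp\psi$ and $\zeta=\xi-\eta$. After symmetrization, the Fourier transform of $u\cdot\nabla\omega$ is a constant times
$\int(\eta\wedge\xi)(|\zeta|^2-|\eta|^2)\hat\psi(\eta)\hat\psi(\zeta)\dd\eta$.
For $|\eta|\le|\zeta|$ we have $|\zeta|^2-|\eta|^2\le2|\xi||\zeta|$. Hence
\[
\partial_t|\hat u|+|\xi_1|^{2s}|\hat u|\lesssim\int_{|\eta|\le|\zeta|}\Big(\frac{|\eta_1|}{|\eta|}|\xi|+|\xi_1|\Big)|\hat u(\eta)||\hat u(\zeta)|\dd\eta .
\]
Multiply by $m(\xi)$ and take the $L^2_{\xi_2}$ norm. In the first term $m(\xi)|\xi|\le2m(\zeta)|\zeta|$, so by \eqref{fg} it contributes $O(g*(|\cdot|f))$.

In the second term, symmetry lets us replace the region $|\eta|\le|\zeta|$ by $|\eta_1|\le|\zeta_1|$. We use
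\[
m(\xi)\le m(\zeta)\big(1+|\xi|^{\sigma-1}|\eta|^{1-\sigma}\big),\qquad
\big\||\xi|^{\sigma-1}\big\|_{L^2_{\xi_2}}\approx|\xi_1|^{\sigma-\frac12}.
\]
By \eqref{fg} and Young's inequality in $\xi_2$, this term contributes at most a constant times
\[
\int_{|\eta_1|\le|\zeta_1|}\big(|\xi_1|+|\xi_1|^{\sigma+\frac12}\big)g(\eta_1)f(\zeta_1)\dd\eta_1\le2\,\tilde g*(|\cdot|f).
\]
Altogether,
\begin{equation}\label{1D}
\partial_tf+|\xi_1|^{2s}f\lesssim\tilde g*(|\cdot|f).
\end{equation}

\textbf{Step 2: the cases $a=-\sigma_1$ and $a=1$.} Write $|f|_a=\||\xi_1|^af\|$. The norm $|f|_{-\sigma_1}$ is finite and continuous in time. This follows from Duhamel's formula, since $\sigma_1<\frac12$ and $|\widehat{u\otimes u}|\lesssim(1+|\xi|)^{-3}\|u\|_{H^3}^2$. We claim that for the two values of $a$,
\begin{multline}\label{tri1}
\iint|\xi_1|^{2a}f(\xi_1)\,\tilde g(\eta_1)\,|\zeta_1|f(\zeta_1)\dd\eta_1\dd\xi_1\\
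\lesssim\|\tilde g\|_1|f|_{a+\frac12}^2+|\tilde g|_{\frac32-s}|f|_a|f|_{a+s}.
\end{multline}
Where $|\eta_1|\le|\zeta_1|/2$ we have $|\xi_1|\approx|\zeta_1|$, which gives the first term. Elsewhere $|\xi_1|+|\zeta_1|\lesssim|\eta_1|$. For $a=-\sigma_1$, use $|\zeta_1|\lesssim|\eta_1|^{\frac32-s}|\zeta_1|^{s-\frac12}$ and \eqref{prod} with $(a_1,a_2)=(0,\frac12-\sigma_1)$. For $a=1$, use $|\xi_1|^2\lesssim|\xi_1|^{s+\frac12}|\eta_1|^{\frac32-s}$ together with
\[
|f|_{s+\frac12}\le|f|_1^{\frac1{2s}}|f|_{1+s}^{1-\frac1{2s}},\qquad
\big\||\cdot|f\big\|_1\lesssim|f|_1^{1-\frac1{2s}}|f|_{1+s}^{\frac1{2s}}.
\]
This proves \eqref{tri1}.

Next, $|\tilde g|_{\frac32-2s}\lesssim\cN(u)$ and $|\tilde g|_{\frac32-s}\lesssim\cN(\Lambda_1^su)$. Since $\frac32-2s<\frac12<\frac32-s$, we also have
$\|\tilde g\|_1\lesssim|\tilde g|_{3/2-2s}^{(1-s)/s}\,|\tilde g|_{3/2-s}^{(2s-1)/s}$. Thus
\[
|\tilde g|_{\frac32-s}^2+\|\tilde g\|_1^{\kappa+2}\lesssim\cB .
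\]
By \eqref{fg}, $\|\Delta_ju\|_\infty\lesssim\int_{|\xi_1|\approx2^j}g$. So \eqref{besov} gives $\cA(u)\lesssim\cB$. From \eqref{1D}, \eqref{tri1} and Young's inequality,
\begin{equation}\label{ode}
\ddt|f|_a^2+|f|_{a+s}^2\le C\cB\,|f|_a^2,\qquad a\in\{-\sigma_1,1\}.
\end{equation}

\textbf{Step 3: time weights.} For $a=-\sigma_1$, apply Gronwall's lemma. For $a=1$, multiply \eqref{ode} by $(1+t)^\mu$ with $\mu=\frac{1+\sigma_1}s>1$. Since $|f|_1\le|f|_{s-\sigma_1}^{1/\mu}|f|_{1+s}^{1-1/\mu}$,
\[
\mu(1+t)^{\mu-1}|f|_1^2\le\tfrac12(1+t)^\mu|f|_{1+s}^2+C|f|_{s-\sigma_1}^2 .
\]
The integral of the last term is at most $CE_{-\sigma_1}(T)$, and $|f(0)|_1\lesssim\|u_0\|_{H^1}$. So Gronwall's lemma applies again. For intermediate $a$, interpolation gives $E_a\lesssim E_{-\sigma_1}+E_1$.
\end{proof}

\begin{lemma}\label{N}
We have $\cN(u)\lesssim\|u\|_{H^k}+\|\Lambda_1^{-\sigma_1}u\|$. Moreover, there is $r\in(1,2)$, depending only on the parameters, such that
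\[
\cN(u)\lesssim\|u\|_{H^k}+\|\omega\|_r,\qquad\cN(\Lambda_1^su)\lesssim\|\Lambda_1^su\|_{H^k}+[\omega]_{s,r}.
\]
\end{lemma}

\begin{proof}
We have $m|\hat\omega|\lesssim(1+|\xi|)|\hat u|$. Since $\gamma\le(1-\frac1k)\sigma_1$, Young's inequality gives
\[
(1+|\xi_1|^{-\gamma})(1+|\xi|)\lesssim|\xi_1|^{-\sigma_1}+(1+|\xi|)^k .
\]
This proves the first bound.

Let $\Sigma=\{|\xi_1|\le1,\ |\xi_2|\le|\xi_1|^{-\gamma/(k-1)}\}$. Outside $\Sigma$ we have $|\xi_1|^{-\gamma}\le(1+|\xi|)^{k-1}$, so that region contributes $O(\|u\|_{H^k})$. For $n\ge2$,
\[
\int_\Sigma\big(|\xi_1|^{-\gamma}m\big)^n\dd\xi\lesssim\int_0^1y^{-n\gamma}\big(y^{-\frac\gamma{k-1}}+y^{1-n(1-\sigma)}\big)\dd y .
\]
Since $\gamma<\frac{k-1}{2k-1}$ and $\gamma<\sigma$, this is finite for some $n>2$. The H\"older and Hausdorff--Young inequalities give the second bound, with $\frac1r=\frac12+\frac1n$. For the third, apply the second to $\delta_hu$, square, and integrate against $h^{-1-2s}\dd h$.
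\end{proof}

\subsection{Proof of Theorem~\ref{T1}(i), (ii) and Theorem~\ref{T2}(i)}
By Remark~\ref{cauchy} we may assume that the data are mollified.

\emph{Theorem~\ref{T1}(i).} Let $r$ be as in Lemma~\ref{emb}(b). The condition $s\le s_p$ says that $p\le r$, so $\|\omega_0\|_r\le R$. Lemmas~\ref{emb}(b) and~\ref{Lr}, with \eqref{basic}, give
\[
\int_0^\infty\cA(u)\dd t\lesssim(1+R)^\kappa R^2\lesssim1+R^{\kappa+2}.
\]
Lemma~\ref{gron} yields \eqref{main}.

\emph{Theorem~\ref{T1}(ii).} Mollified data have $\nabla\omega_0\in L^1$, so Lemmas~\ref{kato} and~\ref{hardy} apply. Only $\partial_1^ku$ remains to be bounded. Lemmas~\ref{gron} and~\ref{emb}(a) give $E(1)\le C\|u_0\|_{H^k}^2e^{CR^2}$. For $t\ge1$ we have $\|u\|_\infty\lesssim\epsilon_k$, so \eqref{hor} gives
\[
\ddt\|\partial_1^ku\|^2+2\|\partial_1^{k+1}u\|^2\lesssim\epsilon_k\big(\|\partial_1^{k+1}u\|^2+\|\partial_1u\|^2+\|\partial_1\partial_2^ku\|^2\big).
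\]
The first term on the right is absorbed. The other two have integral $O(\|u_0\|_{H^k}^2)$ by \eqref{basic} and Lemma~\ref{hardy}. This proves \eqref{main}. In cases (i) and (ii), Lyapunov stability follows because $\|\omega\|_p$ does not increase.

\emph{Theorem~\ref{T2}(i).} By Lemmas~\ref{gron} and~\ref{low}, it suffices to bound $\int_0^\infty\cB\dd t$. If $\omega_0\in L^1$, this follows from Lemma~\ref{N}, Lemma~\ref{Lr} and Theorem~\ref{T1}(i) with $p=1$.

If $\|u_0\|_{\cY^k}\le\epsilon$, put $\mathcal E=E+E_{-\sigma_1}$. The first bound of Lemma~\ref{N}, applied to $u$ and to $\Lambda_1^su$, gives $\int_0^T\cB\dd t\lesssim(1+\mathcal E(T))^{\kappa/2}\mathcal E(T)$. So $\mathcal E(T)\le1$ implies $\mathcal E(T)\le C\epsilon^2$. For small $\epsilon$, continuity gives $\mathcal E\le1$ for all time. \qed

\section{Lower Bounds and the Proof of Growth}

If $\omega_0$ is odd in $x_2$, then by uniqueness $u_1$ stays even and $u_2$ stays odd. The traces $v=u_1(t,x,0)$ and $q=P(t,x,0)$ then satisfy
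\begin{equation}\label{axis}
v_t+vv_x+\nu\Lambda^{2s}v=-q_x .
\end{equation}
Both constructions below use Lemma~\ref{press} to show that $q$ is negligible.

\subsection{Amplification by thin flows}
In this subsection $s>\frac34$, and the viscosity $\nu\in(0,1]$ is a parameter. Fix $K\ge1$. Choose $v_0\in C_c^\infty(\R)$ with $v_0'\ge-\frac12$ and $v_0(x)=Kx$ on $[-1,1]$. The solution $\bar v$ of $\bar v_t+\bar v\bar v_x=0$ with datum $v_0$ is smooth for $0\le t\le1$. It equals $Kx/(1+Kt)$ for $|x|\le1+Kt$.

Choose $\Psi\in C_c^\infty(\R^2)$, odd in its second variable, with $-\partial_2\Psi(\cdot,0)=v_0$. For $0<\eta\le1$, let $u^\eta$ solve \eqref{NS} with
\[
u_0^\eta=\nabla^\perp\big(\eta\Psi(x_1,x_2/\eta)\big).
\]
Its trace $v^\eta$ has initial value $v_0$.

\begin{lemma}\label{thin}
For each $\zeta\in C_c^\infty(\R)$ there is $C$, independent of $\nu$, such that
\[
\limsup_{\eta\to0}\|\zeta(v^\eta-\bar v)\|_{L^2(0,1;H^{1-s})}\le C\nu^{\frac32-\frac1{2s}} .
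\]
\end{lemma}

\begin{proof}
We have $\|u_0^\eta\|\lesssim\eta^{1/2}$ and $\|\omega_0^\eta\|\lesssim\eta^{-1/2}$. Combine the energy and enstrophy identities with the trace bound $\|\Lambda^av\|^2\le2\|\Lambda_1^au\|\,\|\Lambda_1^a\omega\|$ for $a=0,s$. For fixed $\nu$, this bounds $v^\eta$ in $L^\infty_tL^2\cap L^2_tH^s$. By Lemma~\ref{press}, $q^\eta\to0$ in $L^\infty_tH^{-2}$. So $\partial_tv^\eta$ is bounded in $L^\infty_tH^{-3}$.

By the Aubin--Lions lemma, every sequence $\eta\to0$ has a subsequence along which $v^\eta$ converges in $L^2_tH^{1-s}_{\rm loc}$. The limit $v\in L^\infty_tL^2\cap L^2_tH^s$ solves \eqref{axis} with $q=0$ and datum $v_0$. By \eqref{prod} and $s>\frac34$,
\[
\|\Lambda^{1-s}(v^2)\|\lesssim\|\Lambda^{\frac34-\frac s2}v\|^2\lesssim\|v\|\,\|v\|_{H^s}.
\]
Hence $v_t\in L^2_tH^{-s}$, and the energy estimate for $z=v-\bar v$ is justified:
\[
\frac12\ddt\|z\|^2+\nu\|\Lambda^sz\|^2\le\|\bar v_x\|_\infty\|z\|^2+\nu\|\Lambda^{2s}\bar v\|\,\|z\| .
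\]
Thus $\|z\|_{L^\infty_tL^2}\lesssim\nu$ and $\|z\|_{L^2_tH^s}\lesssim\nu^{1/2}$. Interpolation gives the claim.
\end{proof}

We now add a high-frequency perturbation and let the flow stretch it, as Bourgain and Li \cite{BL} did for the Euler equations. Here it must sit on the axis. Elsewhere the flow could tilt it and expose it to the dissipation. Fix $\phi\in C_c^\infty((-1,1)\times\R)$ with $\|\partial_2^{k+1}\phi\|=1$, and put
\[
w_0^\lambda=\nabla^\perp\big(\lambda^{k+\frac12}\phi(x_1,x_2/\lambda)\big).
\]
As $\lambda\to0$, we have $\|w_0^\lambda\|_{\dot H^k}\to1$ and $\|w_0^\lambda\|=O(\lambda^k)$. All the lower-order terms in the norms of $\cX^{k,p}$ and $\cY^k$ tend to zero.

\begin{lemma}\label{amp}
For each $K$ there are $\nu,\eta_0>0$ with the following property. If $\eta\le\eta_0$ and $\epsilon>0$, the solution $u^{\eta,\lambda}$ with datum $u_0^\eta+\epsilon w_0^\lambda$ satisfies
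\[
\liminf_{\lambda\to0}\|u^{\eta,\lambda}(1)-u^\eta(1)\|_{\dot H^k}\ge K\epsilon/2 .
\]
\end{lemma}

\begin{proof}
The symbols $O$ and $o$ refer to $\lambda\to0$ with everything else fixed. The constants $C$ do not depend on $\nu,\eta,\epsilon$. Let $w=u^{\eta,\lambda}-u^\eta$. Since $u^\eta$ is smooth, the $L^2$ estimate gives $\|w\|=O(\lambda^k)$ on $[0,1]$. Put
\[
\theta(t,x,y)=\epsilon^{-1}\lambda^{\frac32-k}(\operatorname{curl}w)(t,x,\lambda y),\qquad
U=\big(u_1^{\eta,\lambda},\lambda^{-1}u_2^{\eta,\lambda}\big)(t,x,\lambda y).
\]
Then $U$ is divergence-free, $\theta(0)=\phi_{yy}+\lambda^2\phi_{xx}$, and $\epsilon\|\partial_y^{k-1}\theta\|\le\|w\|_{\dot H^k}$. Moreover,
\begin{equation}\label{theta}
\theta_t+U\cdot\nabla\theta+\nu\Lambda_1^{2s}\theta=O(\lambda)\quad\text{in }L^\infty_tL^2,
\end{equation}
where the right side comes from $w\cdot\nabla\omega^\eta$. So for small $\lambda$,
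\begin{equation}\label{thetaE}
\sup_{t\le1}\|\theta\|^2+\nu\int_0^1\|\Lambda_1^s\theta\|^2\dd t\le C .
\end{equation}
The contribution of $w$ to $U$ is $O(\lambda^{k-3/2})$ in $L^2$. Taylor expansion of $u^\eta$ at the axis then gives $U=(v^\eta,-yv_x^\eta)+o(1)$ in $L^\infty_tL^2_{\rm loc}$.

The test function
\[
\chi(t,x,y)=(\partial_2^{2k}\phi)\Big(\frac x{1+Kt},(1+Kt)y\Big)
\]
solves $\chi_t+\bar v\chi_x-y\bar v_x\chi_y=0$. Let $z=\zeta(v^\eta-\bar v)$, with $\zeta=1$ on $[-K-2,K+2]$. Testing \eqref{theta} with $\chi$ gives
\[
\langle\theta,\chi\rangle\Big|_{t=0}^{t=1}=\int_0^1\big\langle\theta,\,z\chi_x-yz_x\chi_y-\nu\Lambda_1^{2s}\chi\big\rangle\dd t+o(1).
\]
Pair $z_x\in H^{-s}$ with $\int y\chi_y\theta\dd y\in H^s$. By \eqref{thetaE}, the integral is at most
$C\nu^{-1/2}\|z\|_{L^2_tH^{1-s}}+C\nu$ in absolute value. By Lemma~\ref{thin}, this is at most $C\nu^{1-\frac1{2s}}$ for $\eta\le\eta_0(\nu)$. Fix $\nu$ so that this bound is at most $\frac12$.

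Finally, integrate by parts $k-1$ times in $y$. We find $|\langle\theta(0),\chi(0)\rangle|\to1$ and
\[
|\langle\theta(1),\chi(1)\rangle|\le(1+K)^{1-k}\|\partial_y^{k-1}\theta(1)\|\le(K\epsilon)^{-1}\|w(1)\|_{\dot H^k}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T1}(iii) and Theorem~\ref{T2}(ii)}
We return to $\nu=1$. Let $\mathcal Z$ be $\cX^{k,p}$ or $\cY^k$. In both cases $s>\frac34$. We use a category argument, as in \cite{Hani,AS}. Put
\[
\mathcal Z_N=\Big\{u_0\in\mathcal Z:\ \sup_{t\ge0}\|u(t)\|_{H^k}\le N\Big\}.
\]
By compactness and uniqueness, $\mathcal Z_N$ contains every element of $\mathcal Z$ that is a weak $H^k$ limit of a sequence in $\mathcal Z_N$. In particular $\mathcal Z_N$ is closed. Solutions are bounded on finite time intervals, so by Baire's theorem it suffices to show that $\mathcal Z_N$ has empty interior.

Suppose that $\mathcal Z_N$ contains the ball of center $u_*$ and radius $\delta$. If $\|u_0\|_{\mathcal Z}<\delta$, then $u_0+u_*(x_1+n,x_2)\in\mathcal Z_N$ by translation invariance. Letting $n\to\infty$ gives $u_0\in\mathcal Z_N$. So $\mathcal Z_N$ contains the ball of center $0$ and radius $\delta$.

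Take $K>1+8N/\delta$, and take $\nu,\eta_0$ from Lemma~\ref{amp}. Let $\eta=L^{-\tau}$, and let $\tilde u_0$ be the image of $u_0^\eta$ under \eqref{scale}. As $L\to\infty$,
\begin{gather*}
\|\tilde u_0\|\lesssim L^{2-2s-\frac\tau2},\qquad
\|\tilde u_0\|_{\dot H^k}\lesssim L^{\frac32-2s+(\tau-1)(k-\frac12)},\\
\|\tilde\omega_0\|_p\lesssim L^{\frac2p-2s+\tau(1-\frac1p)}.
\end{gather*}
For $\cX^{k,p}$, take $\tau$ slightly larger than $4-4s\in[0,1)$. The first two exponents are then negative. At $\tau=4-4s$ the third equals $\frac2p(3p-2)(s_p-s)$, which is negative too.

For $\cY^k$, take $\tau$ slightly larger than $\max\{1,4-4s+2\sigma_1\}$. The second exponent is negative because $(1-\frac1{2k})\sigma_1<2s-\frac32$. Let $\tilde\psi_0$ be the stream function of $\tilde u_0$. Since $\tau\ge1$, the last two terms of \eqref{Ynorm} are bounded by a constant times
\[
\|\Lambda_1^{-\sigma_1}\tilde u_0\|+\|\Lambda_1^{-\sigma_1}\tilde\psi_0\|\lesssim L^{2-2s+\sigma_1-\frac\tau2}\to0 .
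\]

In either case we can fix $L$ with $\eta\le\eta_0$ and $\|\tilde u_0\|_{\mathcal Z}<\delta/2$. Choose $\epsilon$ so that the $\dot H^k$ norm of the rescaled perturbation $\epsilon w_0^\lambda$ tends to $\delta/2$. Its $\mathcal Z$ norm has the same limit. For small $\lambda$, both rescaled data therefore lie in $\mathcal Z_N$, and the two solutions differ by at most $2N$ in $H^k$. But \eqref{scale} multiplies all $\dot H^k$ norms by the same factor, so Lemma~\ref{amp} gives $K\delta/4\le2N$. This is a contradiction. \qed

\subsection{Proof of Theorem~\ref{T3}}
Here $s=\nu=1$, and constants may depend on $\omega_0$. Since $\hat\omega_0=O(|\xi_2|)$, we have $u_0\in H^\infty$. We use It\^o's formula, Girsanov's theorem and the strong law for continuous martingales; see \cite{RY}. The last says that a martingale is $o$ of its quadratic variation, almost surely on the event where that variation diverges.

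\textbf{Step 1: the constant.} As $M\to\infty$, $I(M)$ increases to $\frac12\int H^2\varphi$, where $H=\varphi/Q$. The function $H$ is convex on $\R$ \cite{Sam}, with $H(0)=\sqrt{2/\pi}$ and $H'(0)=2/\pi$. So $H(z)\ge\frac2\pi(z+c)_+$ with $c=\sqrt{\pi/2}$. Since $y^2e^{-cy}\le4/(ec)^2$ for $y\ge0$,
\[
\int_{-\infty}^{-c}(z+c)^2\varphi\dd z=e^{-c^2/2}\int_0^\infty y^2e^{-cy}\varphi(y)\dd y\le\frac4\pi e^{-2-\pi/4}<0.08 .
\]
Thus $\int H^2\varphi\ge\frac4{\pi^2}(1+\frac\pi2-0.08)>1$, and $M_0$ exists. From now on $I=I(M)>\frac12$.

\textbf{Step 2: decay of the pressure.} Since $u_2=0$ on the axis, $M^{-1}\omega\mathbf 1_{x_2>0}$ solves the Fokker--Planck equation of
\begin{equation}\label{sde}
\mathrm dX=u_1(t,X,Y)\dd t+\sqrt2\dd B,\qquad\mathrm dY=u_2(t,X,Y)\dd t .
\end{equation}
It is therefore the law at time $t$ of this diffusion, started from $M^{-1}\omega_0\mathbf 1_{x_2>0}$. So $\omega\ge0$ on the upper half-plane, with mass $M$. Also $\int x_2\omega\dd x$ is constant, because $\int u_2\omega\dd x=0$.

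By oddness, $|\hat\omega|\lesssim\min\{1,|\xi_2|\}$, and so $\sup_{\xi_1}\int|\hat u|^2\dd\xi_2\lesssim1$. Splitting frequencies as in \cite{Sch} gives $\|u\|^2\lesssim\varrho+\varrho^{-2}\|\partial_1u\|^2$ for all $\varrho>0$. Hence $\|u\|^6\lesssim\|\partial_1u\|^2$, and \eqref{basic} gives $\|u(t)\|\lesssim(1+t)^{-1/4}$. By Lemma~\ref{press} and \eqref{basic},
\[
\int_T^\infty\|q\|^2\dd t\lesssim\|\omega_0\|\,\|u(T)\|^3\lesssim T^{-3/4}.
\]
Summing over dyadic intervals, we get
\begin{equation}\label{qint}
\int_0^T\|q\|\dd t\lesssim T^{1/8},\qquad T\ge1 .
\end{equation}

\textbf{Step 3: the velocity on the axis.} By the Biot--Savart law,
\[
v(t,x)=\frac1\pi\int_{y_2>0}\frac{y_2\,\omega(t,y)}{(x-y_1)^2+y_2^2}\dd y .
\]
So $v\ge0$, $\int v\dd x=M$ and $v(0,x)=O(x^{-2})$. By \eqref{axis}, the primitive $\Phi=\int_{-\infty}^xv\in[0,M]$ satisfies
\begin{equation}\label{Phi}
\Phi_t=v_x-\tfrac12v^2-q .
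\end{equation}
The Hopf--Cole transform $\theta=e^{-\Phi/2}\in[e^{-M/2},1]$ solves $\theta_t-\theta_{xx}=\frac12q\theta$. Compare it with the solution of the heat equation
\[
\theta_*=e^{-M/2}+(1-e^{-M/2})Q\big(x/\sqrt{2t}\big),
\]
and put $v_*=-2\partial_x\log\theta_*=\sqrt{2/t}\,H_M(x/\sqrt{2t})$. The difference $z=\theta-\theta_*$ is initially in $L^2$. The energy estimate and \eqref{qint} give
\[
\sup_{t\le T}\|z\|^2+\int_0^T\|z_x\|^2\dd t\lesssim T^{1/4},\qquad T\ge1 .
\]
Since $v-v_*=-(2z_x+v_*z)/\theta$ and $|v_*|\lesssim t^{-1/2}$, we obtain
\begin{equation}\label{vv}
\int_T^{2T}\|v-v_*\|^2\dd t\lesssim T^{1/4},\qquad T\ge1 .
\end{equation}

\textbf{Step 4: compression along Brownian paths.} Let $(X_0,Y_0)$ have law $M^{-1}\omega_0\mathbf 1_{x_2>0}$, independently of $B$. We drop the horizontal drift from \eqref{sde} and define
\[
X_t=X_0+\sqrt2B_t,\qquad\dot Y_t=u_2(t,X_t,Y_t).
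\]
Then $Y_t>0$, and $Y_1\le C_1Y_0$ for a deterministic constant $C_1$.

Fix $\beta\in(\frac12,I)$, and put $N_j(t,x)=\|\partial_1^j\partial_2u_1(t,x,\cdot)\|_{L^2(\R)}$. By \eqref{basic}, $N_0\in L^\infty_tL^2_x$ and $N_1\in L^2_tL^2_x$. The density of $X_t$ is at most $t^{-1/2}$, so $\mathbb E|g(X_t)|^2\le t^{-1/2}\|g\|^2$ for $g\in L^2(\R)$. Together with \eqref{qint}, \eqref{vv} and $\beta>\frac12$, this gives
\begin{equation}\label{finite}
\mathbb E\int_1^\infty\big(|q|+|v-v_*|^2+t^{-\beta}N_0^2+t^{-\beta/2}N_1\big)(t,X_t)\dd t<\infty .
\end{equation}

The process $e^{-\tau/2}B_{e^\tau}$ is stationary and ergodic with density $\varphi$, and $H_M^2$ is bounded and Lipschitz. Birkhoff's theorem and \eqref{finite} show that, almost surely,
\begin{equation}\label{erg}
\frac14\int_1^tv(\tau,X_\tau)^2\dd\tau=(I+o(1))\log t .
\end{equation}
By \eqref{Phi} and It\^o's formula,
\[
\mathrm d\Phi(t,X_t)=\big(2v_x-\tfrac12v^2-q\big)\dd t+\sqrt2\,v\dd B .
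\]
Here $\Phi$ is bounded, and the martingale term is $o(\log t)$ by \eqref{erg}. So $\int_1^tv_x(\tau,X_\tau)\dd\tau=(I+o(1))\log t$. The nonnegative random variable
\[
\Xi=\sup_{t\ge1}\Big(\beta\log t-\int_1^tv_x(\tau,X_\tau)\dd\tau\Big)+\int_1^\infty\tau^{-\beta/2}N_1(\tau,X_\tau)\dd\tau
\]
is therefore almost surely finite. It depends only on $X_0$ and $B$. Since $\omega_0>0$ on a rectangle $(-\delta,\delta)\times(0,\delta)$, Fubini's theorem shows that the event $\Omega_0=\{C_1Y_0<e^{-\Xi}\}$ has positive probability.

From $u_2(t,x,y)=-\int_0^y\partial_1u_1\dd x_2$ we get
\[
\ddt\log Y_t\le-v_x(t,X_t)+\sqrt{Y_t}\,N_1(t,X_t).
\]
As long as $Y_\tau\le\tau^{-\beta}$ on $[1,t]$, this gives $t^\beta Y_t\le Y_1e^\Xi$, which is less than $1$ on $\Omega_0$. By continuity, $Y_t\le t^{-\beta}$ for all $t\ge1$ on $\Omega_0$.

\textbf{Step 5: the mass near the axis.} On $\Omega_0$ we have
\[
|u_1(t,X_t,Y_t)-v(t,X_t)|^2\le t^{-\beta}N_0(t,X_t)^2,
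\]
which is integrable in time by \eqref{finite}. So on $\Omega_0$, \eqref{erg} also holds with $u_1(\tau,X_\tau,Y_\tau)$ in place of $v$. Consequently the Girsanov density satisfies
\[
D_t=\exp\Big(\frac1{\sqrt2}\int_0^tu_1\dd B-\frac14\int_0^tu_1^2\dd\tau\Big)=t^{-I+o(1)}\quad\text{a.s. on }\Omega_0 .
\]
Since $u_1$ is bounded on $[0,t]\times\R^2$, the pair $(X,Y)$ solves \eqref{sde} on $[0,t]$, with a new Brownian motion, under the probability with density $D_t$.

Let $\epsilon>0$ and $\mathcal R_t=[-t^{\frac12+\epsilon},t^{\frac12+\epsilon}]\times[0,t^{-\beta}]$. Almost surely on $\Omega_0$, we eventually have $(X_t,Y_t)\in\mathcal R_t$ and $D_t\ge t^{-I-\epsilon}$. So for all large $t$,
\[
\int_{\mathcal R_t}\omega(t)\dd x=M\,\mathbb E\big[D_t\mathbf 1_{\mathcal R_t}(X_t,Y_t)\big]\ge\tfrac12M\,\mathbb P(\Omega_0)\,t^{-I-\epsilon}.
\]
On the other hand $\omega$ vanishes on the axis, so
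$\int_{\mathcal R_t}\omega\dd x\le t^{-\beta}|\mathcal R_t|^{1-1/r}\|\partial_2\omega\|_r$. Therefore
\[
\|\partial_2\omega(t)\|_r\gtrsim t^{\beta-I-\epsilon+(\beta-\frac12-\epsilon)(1-\frac1r)}.
\]
Letting $\epsilon\to0$ and $\beta\to I$ in the exponent completes the proof. \qed

\end{document}
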